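\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Span}{span}

\title{Implicit causal designs in nonlinear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Logit, probit, Poisson, and quantile regressions are read causally on the same grounds as OLS: treatment is as good as random given controls. We characterize when this reading is valid regardless of potential outcomes, for every regular convex loss and every design. The coefficient is guaranteed the right \emph{sign} if and only if the propensity score is linear in the controls, whatever the loss. Convexity and a monotone score are necessary for this guarantee. \emph{Magnitudes} demand more. The coefficient on a binary treatment always averages the conditional effects if and only if the design meets one of four nested conditions, selected by the loss. A linear propensity score suffices for exactly two estimators, least squares and gamma pseudo-likelihood. Poisson regression needs controls that span every function of the propensity score. Logit, probit, and quantile regression need an intercept for every cell. We also treat arbitrary contrasts and instrumental variables, where only two-stage least squares and its multiplicative analogue average complier effects.
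\end{abstract}

\maketitle

\section{Introduction}

When an outcome is binary, a count, or heavily skewed, applied researchers often replace OLS with logit, Poisson, or quantile regression. The argument for causality stays the same. Treatment is said to be as good as randomly assigned given some controls, and the functional form is offered as an approximation. Angrist and Pischke (2009) express the underlying hope, that commonly used estimators remain interpretable when their models are wrong.

For linear estimators this hope is well understood.\footnote{See Angrist (1998), Blandhol et al.\ (2022), Borusyak and Hull (2024), Goldsmith-Pinkham et al.\ (2024), and Koles\'ar and Plagborg-M\o ller (2024), among others.} Chen (2024) finds, for any OLS or two-stage least-squares (TSLS) specification, the assignment processes under which it estimates a causal contrast whatever the potential outcomes. He calls these its \emph{implicit designs}. For a regression on a treatment and controls, the implicit design is a propensity score that is linear in the controls. His argument writes the estimand as a sum of potential outcomes with fixed weights, and nonlinear estimators have no such weights. Which designs justify them? Does any other estimator share the robustness of OLS?

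This paper answers both questions for regressions that minimize a loss $\ell(Y,\tau W+x'\gamma)$. We divide the population into cells within which treatment is random. We then consider three requirements on the population coefficient $\tau$, each imposed for all distributions of potential outcomes:
\begin{enumerate}[leftmargin=4em]
\item[{[Null]}] If treatment has no effect, then $\tau=0$.
\item[{[Sign]}] If treatment raises outcomes in every cell, then $\tau\ge0$. If it lowers them, then $\tau\le0$.
\item[{[Avg]}] $\tau$ lies between the smallest and largest cell-level effects.
\end{enumerate}
Effects in [Avg] are measured on the estimator's own scale: log mean ratios for Poisson, log odds ratios for logit, and quantile differences for quantile regression. For OLS, [Null] is Chen's criterion and the three requirements are equivalent.

Our first result is that, for [Null] and [Sign], the implicit designs do not depend on the loss (Theorem \ref{thm:sign}). A linear propensity score is necessary and sufficient for logit, probit, Poisson, and quantile regression alike. A loss inherits this guarantee exactly when it is convex and its score is monotone in the outcome (Theorem \ref{thm:loss}). Nonlinear least squares, for instance, can find an effect where there is none.

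Second, our main result classifies all pairs of a regular loss and a binary design that satisfy [Avg] (Theorem \ref{thm:main}). There are four types of loss, each with its own necessary and sufficient condition:
\begin{center}\small
\begin{tabular}{lll}
\toprule
Type & Examples & The controls must span\\
\midrule
A & OLS, gamma & the propensity score\\
B & Poisson, Tweedie & every function of the propensity score\\
C & negative binomial & the propensity score and every function of $x$\\
D & logit, probit, quantile & every cell indicator\\
\bottomrule
\end{tabular}
\end{center}
Up to transforming the outcome and rescaling the index, OLS and gamma pseudo-likelihood are the only members of type A. When the condition fails, the regression can miss even a constant effect. Under a linear propensity score and a constant effect, the Poisson and logit coefficients can be any number of the right sign (Proposition \ref{prop:range}).

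Third, for an arbitrary specification and contrast, we find the designs under which [Null] holds for all regular losses (Theorem \ref{thm:contrast}). Finally, we treat nonlinear instrumental variables (Theorem \ref{thm:iv}). The sign guarantee carries over, but only type A averages complier effects, even with a randomized instrument.

Some sufficient conditions have precedents in biostatistics. Misspecified generalized linear models can preserve the null in randomized trials (Rosenblum and van der Laan, 2009) and when they control for the propensity score (Vansteelandt and Daniel, 2014). Controlling for the propensity score recovers a constant effect in linear regression (Robins et al., 1992) and in gamma regression (Dukes and Vansteelandt, 2018). Gail et al.\ (1984) single out the linear and exponential links as those that tolerate omitted covariates in a randomized trial, and one step of our proof is a version of their finding. To our knowledge, the general sign guarantee, the converses, and the classification over all losses and designs are new.\footnote{Li and Duan (1989) combine a convex loss, a linear conditional mean, and Jensen's inequality to study link misspecification, and Theorems \ref{thm:loss} and \ref{thm:contrast} use that device. Angrist et al.\ (2006) describe misspecified quantile regression as a weighted approximation. Munroe et al.\ (2026) study the bias of Poisson and log-linear regression under heterogeneous elasticities. Vansteelandt and Dukes (2022) respond to misspecification by defining new estimands, whereas we study the coefficients already in use.}

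Section \ref{sec:main} states the main results and Section \ref{sec:app} applies them. Section \ref{sec:iv} covers instrumental variables, and Section \ref{sec:conc} concludes. Proofs are in the appendix.

\section{Losses and implicit designs}\label{sec:main}

The population consists of cells $i=1,\dots,n$ with masses $m_i>0$. Units in cell $i$ share controls $x_i$, which include a constant. They receive treatment $w$ from a finite set with probability $\pi_i(w)>0$, independently of their potential outcomes. We call $(m_i,x_i,\pi_i)_{i=1}^n$ the \emph{design} and write $\E_i$ for expectation over $W\sim\pi_i$. Cells may be the values of the controls, or they may be finer. Let
\[
S=\{(x_1'\gamma,\dots,x_n'\gamma):\gamma\}\subset\R^n .
\]
Orthogonality in $\R^n$ refers to $\langle u,v\rangle=\sum_i m_iu_iv_i$.

The potential outcome $Y(w)$ has distribution $P_{iw}$ in cell $i$. These distributions range freely over a class $\cP$ that is closed under mixtures. Point masses give the finite population of Chen (2024). We allow distributions because effects such as odds ratios are not defined for a single unit. Write $P'\succeq P$ for first-order stochastic dominance.

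Given a loss $\ell$, let $L_P(\eta)=\int\ell(y,\eta)\,dP(y)$, assumed finite. Given regressors $z_i(w)$ that span $\R^K$, the regression estimand $\beta$ minimizes
\begin{equation}\label{eq:Q}
Q(\beta)=\sum_{i=1}^n m_i\,\E_i\big[L_{P_{iW}}(z_i(W)'\beta)\big].
\end{equation}
Except in Theorem \ref{thm:loss}, we maintain that the loss is \emph{regular}.

\begin{as}\label{as:reg}
(i) Each $L_P$, $P\in\cP$, is differentiable and strictly convex, with a minimizer $\theta(P)$. (ii) $\theta$ maps $\cP$ onto $\R$. (iii) The score $\psi_P=-L_P'$ satisfies $\psi_{P'}\ge\psi_P$ whenever $P'\succeq P$.
\end{as}

Then $Q$ is strictly convex and coercive, so $\beta$ exists and is unique. Table \ref{tab} lists examples. We abbreviate $L_{P_{iw}}$, $\psi_{P_{iw}}$, and $\theta(P_{iw})$ by $L_{iw}$, $\psi_{iw}$, and $\theta_{iw}$.

\subsection{Core intuition}

Let $W$ be binary, let $\pi_i=\pi_i(1)$, and let the index be $\tau w+\eta_i$ with $\eta_i=x_i'\gamma$. The effect in cell $i$ is $\Delta_i=\theta_{i1}-\theta_{i0}$. It is what the regression would report if run in that cell alone. With residuals $r_{iw}=\psi_{iw}(\tau w+\eta_i)$ and $u_i=\pi_ir_{i1}+(1-\pi_i)r_{i0}$, the first-order conditions are
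\begin{equation}\label{eq:foc}
u\perp S,\qquad \sum_i m_i\pi_ir_{i1}=0 .
\end{equation}
If $\pi\in S$, subtracting $\langle\pi,u\rangle=0$ from the second condition gives
\begin{equation}\label{eq:master}
\sum_i m_i\pi_i(1-\pi_i)\big\{\psi_{i1}(\tau+\eta_i)-\psi_{i0}(\eta_i)\big\}=0 .
\end{equation}
Thus the variance weights of Angrist (1998) appear for every loss. If treatment raises outcomes and $\tau<0$, every term in braces is positive, which is impossible. This proves [Sign].

Magnitudes are different. Suppose $\Delta_i=t$ in every cell, and evaluate the residuals at $\tau=t$. For OLS and gamma regression $r_{i1}=r_{i0}$, so \eqref{eq:master} holds however poorly the controls fit. For Poisson regression $r_{i1}=e^tr_{i0}$, and hence $\pi_ir_{i1}=c(\pi_i,e^t)u_i$, where
\begin{equation}\label{eq:tilt}
c(\pi,\rho)=\frac{\rho\pi}{\rho\pi+1-\pi}.
\end{equation}
Poisson regression therefore needs the propensity score to remain linear after its odds are multiplied by the unknown effect.

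As an example, take three equal cells with a control equal to $-1,0,1$ and with $\pi=(1/4,1/2,3/4)$. Let the untreated means be $(1,12,3)$, and let treatment triple every outcome. Fitted means of $5$ for the untreated and $17$ for the treated give $u=6.5\,(-1,2,-1)$ and solve \eqref{eq:foc}. Poisson regression reports $e^\tau=3.4$, while gamma regression reports $3$.

\subsection{General setup}

Let the index be $\tau'd_i(w)+x_i'\gamma$, where $d_i(w)$ is any vector of treatment terms, such as a dose, indicators for several arms, or interactions. [Null] requires $\tau=0$ whenever no $P_{iw}$ depends on $w$. For scalar $d_i$, [Sign] requires $\tau\ge0$ whenever $d_i(w')>d_i(w)$ implies $P_{iw'}\succeq P_{iw}$ in every cell, and $\tau\le0$ under the reverse dominance.

\begin{theorem}\label{thm:sign}
Fix a regular loss and a design.
\begin{enumerate}
\item \textup{[Null]} holds if and only if each coordinate of $\E_i[d_i(W)]$ is linear in $x_i$.
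\item For scalar $d_i$, the same condition is equivalent to \textup{[Sign]}, and it implies
\begin{equation}\label{eq:cov}
\sum_i m_i\Cov_i\big(d_i(W),\,\psi_{iW}(\tau d_i(W)+\eta_i)\big)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The condition does not involve the loss. Diagnostics for the implicit design of OLS therefore apply unchanged to the other regressions. In particular, it is a linear propensity score that justifies a logit regression, and a logistic one generally does not.

We next ask which losses enjoy this guarantee. Without convexity the estimand need not exist or be unique, so we work with the profile objective $q(\tau)=\inf_\gamma Q(\tau,\gamma)$. Call $\eta$ a well-separated minimizer of $L$ if $\inf_{|s-\eta|>\delta}L(s)>L(\eta)$ for all $\delta>0$.

\begin{theorem}\label{thm:loss}
In place of Assumption \ref{as:reg}, suppose that each $L_P$ is continuous and bounded below, and that each $\eta\in\R$ is a well-separated minimizer of some $L_P$. For a binary treatment and the index $\tau w+x_i'\gamma$, the following are equivalent:
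\begin{enumerate}
\item In every design with $\pi\in S$, if $P_{i1}\succeq P_{i0}$ for all $i$, then $q(\tau)\ge q(0)$ for all $\tau<0$.
\item Each $L_P$ is convex, and $L_{P'}-L_P$ is nonincreasing whenever $P'\succeq P$.
\end{enumerate}
If some $L_P$ is not convex, then (1) fails in a population with three cells and no treatment effects.
\end{theorem}

The last statement applies to nonlinear least squares with a logistic or exponential mean function.

\subsection{Which regressions average causal effects?}

Return to a binary treatment and the index $\tau w+x_i'\gamma$. [Avg] requires $\min_i\Delta_i\le\tau\le\max_i\Delta_i$ for all outcome distributions. Let $g_\kappa(s)=(e^{\kappa s}-1)/\kappa$, with $g_0(s)=s$.

\begin{defn}
A regular loss is \emph{collapsible} if, for some $\kappa\in\R$ and some continuous $h>0$,
\begin{equation}\label{eq:coll}
\psi_P(\eta)=h(\eta)\,g_\kappa(\theta(P)-\eta)\quad\text{for all }P\in\cP,\ \eta\in\R .
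\end{equation}
It is of \emph{type A} if $h$ is constant, of \emph{type B} if $h(\eta)\propto e^{b\eta}$ with $b\ne0$, and of \emph{type C} for any other $h$. All remaining regular losses are of \emph{type D}.
\end{defn}

Integrating \eqref{eq:coll} over $\eta\in[0,1]$ shows that $g_\kappa(\theta(P))$ is the mean of a fixed function of $Y$. Type A thus consists of OLS on a transformed outcome ($\kappa=0$) and log-link gamma regression on a transformed outcome, with the index scaled by $\kappa\neq0$.

\begin{theorem}\label{thm:main}
Fix a regular loss and a design with binary treatment. The following are equivalent:
\begin{enumerate}
\item \textup{[Avg]} holds.
\item For every $t\in\R$, $\tau=t$ whenever $\Delta_i=t$ for all $i$.
\item The design satisfies the condition for the type of the loss:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\pi\in S$;
\item $(f(\pi_i))_{i=1}^n\in S$ for every function $f$;
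\item $\pi\in S$, and $(f(x_i))_{i=1}^n\in S$ for every function $f$;
\item $S=\R^n$.
\end{enumerate}
\end{enumerate}
When these hold and the loss is collapsible, let $\rho_i=h(\eta_i+\tau)/h(\eta_i)$. Then
\begin{equation}\label{eq:weights}
g_\kappa(\tau)=\frac{\sum_i\omega_i\,g_\kappa(\Delta_i)}{\sum_i\omega_i},\qquad
\omega_i=\frac{m_i\pi_i(1-\pi_i)\,h(\eta_i+\tau)}{\rho_i\pi_i+1-\pi_i}\,e^{\kappa(\theta_{i0}-\eta_i)}>0 .
\end{equation}
\end{theorem}

The conditions are nested, with (D) the strongest. If cells are the distinct values of $x$, then (C) and (D) coincide.

The substance of Theorem \ref{thm:main} is necessity, which holds design by design. If a loss recovers constant effects in just one design with $S\ne\R^n$, it must have the form \eqref{eq:coll}. We do not assume that the loss comes from a likelihood, that it targets a mean, or that it has a second derivative.

\begin{rmk}[Doses]
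Type A also averages the effects of a scalar dose whose mean is linear in the controls. If $\theta_{iw}-\tau d_i(w)$ were strictly increasing in $d_i(w)$ in every cell, or strictly decreasing in every cell, \eqref{eq:cov} would fail. So $\tau$ lies between the smallest and largest within-cell slopes. Since binary treatments are a special case, no other regular loss has this property in all such designs.
\end{rmk}

\section{Theoretical applications and examples}\label{sec:app}

\subsection{A unified analysis of common estimators}

Table \ref{tab} records the type of several familiar losses. The last three are of type D because $\psi_P(0)$ is bounded over $\cP$, whereas $g_\kappa$ is unbounded.

\begin{table}[ht]\small
\begin{tabular}{llllc}
\toprule
Regression & $\psi_P(\eta)$ & $\theta(P)$ & $h(\eta)$ & Type\\
\midrule
OLS & $\mu-\eta$ & $\mu$ & $1$ & A\\
Gamma & $\mu e^{-\eta}-1$ & $\log\mu$ & $1$ & A\\
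Poisson & $\mu-e^\eta$ & $\log\mu$ & $e^\eta$ & B\\
Tweedie, $1<\nu<2$ & $e^{(1-\nu)\eta}(\mu-e^\eta)$ & $\log\mu$ & $e^{(2-\nu)\eta}$ & B\\
Negative binomial & $(\mu-e^\eta)/(1+\sigma e^\eta)$ & $\log\mu$ & $e^\eta/(1+\sigma e^\eta)$ & C\\
Logit & $\mu-e^\eta/(1+e^\eta)$ & $\log\frac{\mu}{1-\mu}$ & & D\\
Probit & $\frac{\phi(\eta)(\mu-\Phi(\eta))}{\Phi(\eta)(1-\Phi(\eta))}$ & $\Phi^{-1}(\mu)$ & & D\\
Quantile & $\alpha-F_P(\eta)$ & $F_P^{-1}(\alpha)$ & & D\\
\bottomrule
\end{tabular}
\medskip
\caption{Regular losses. Here $\mu$ is the mean of $P$ and $\sigma>0$ is fixed. The class $\cP$ consists of distributions with finite mean (OLS), nonnegative distributions with $0<\mu<\infty$ (log links), Bernoulli distributions with $0<\mu<1$ (logit, probit), or distributions with a continuous, strictly increasing c.d.f.\ $F_P$ (quantile, with the check loss normalized to vanish at $\eta=0$).}
\label{tab}
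\end{table}

The proof of [Sign] uses only $\psi_{i1}\ge\psi_{i0}$. In every row but the last, it is thus enough that treatment raise each cell's mean $\mu_{iw}$. Quantile regression has no such property. By Lemma \ref{lem:mean} in the appendix, whenever $S\neq\R^n$ its coefficient can be nonzero although no cell's $\alpha$-quantile responds to treatment.

A failure of [Avg] concerns the coefficient, and other summaries of the fit may survive. For logit and Poisson, $\psi_P(\eta)=\mu-g(\eta)$ with $g$ the inverse link. Then \eqref{eq:master} says that the fitted effects $g(\tau+\eta_i)-g(\eta_i)$ and the true effects $\mu_{i1}-\mu_{i0}$ have the same variance-weighted average. Vansteelandt and Daniel (2014) discuss standardized effects of this kind.

\begin{rmk}[Further parameters]
The sign argument uses only the first-order conditions for $(\tau,\gamma)$ and monotonicity of the score. Other parameters can be held at their pseudo-true values, so it also covers ordered logit, ordered probit, and Tobit. It applies to continuous covariates as well, with integrals in place of sums, whenever the first-order conditions hold.
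\end{rmk}

\subsection{The fragility of Poisson and logit magnitudes}

Poisson regression is a standard way to estimate proportional effects (Santos Silva and Tenreyro, 2006; Chen and Roth, 2024). Condition (B) holds in a completely randomized experiment, and in a stratified experiment with stratum indicators. It fails whenever the propensity score takes more than $\dim S$ values, as is typical with continuous controls or additive two-way effects. The resulting distortion has no bound.

\begin{prop}\label{prop:range}
Consider Poisson or logit regression and fix $t>0$. Over three-cell populations with one nonconstant control, $\pi\in S$, and $\Delta_i=t$ in every cell, the coefficient $\tau$ takes every value in $(0,\infty)$.
\end{prop}

The extreme values in our construction use propensity scores near zero and one. Gamma regression has no such distortion and, like Poisson, allows zero outcomes. When $\pi\in S$, \eqref{eq:weights} becomes a ratio of means under common weights:
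\[
e^\tau=\frac{\sum_iv_i\mu_{i1}}{\sum_iv_i\mu_{i0}},\qquad v_i=m_i\pi_i(1-\pi_i)e^{-x_i'\gamma}.
\]
Another remedy is to weight observations by $1/\pi_i(W)$, which amounts to setting every $\pi_i$ to $1/2$. This restores [Avg] for types A and B. Types C and D still need their conditions on the controls.

\subsection{Arbitrary specifications and contrasts}

Theorem \ref{thm:sign} asks that all treatment coefficients vanish under the null. Following Chen (2024), we now allow any regressors $z_i(w)$ in \eqref{eq:Q} and ask only that a fixed contrast $\tau=\Lambda\beta$ vanish.

\begin{theorem}\label{thm:contrast}
For any specification, contrast, and design, the following are equivalent:
\begin{enumerate}
\item \textup{[Null]} holds for every regular loss.
\item \textup{[Null]} holds for quantile regression at some $\alpha\in(0,1)$.
\item After an invertible linear recoding $z=(z_1,z_2)$, the contrast involves only the coefficients on $z_1$, and $\E_i[z_1\mid z_2]=0$ in every cell.
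\end{enumerate}
\end{theorem}

Either block may be empty. Since $z_1$ can be replaced by $z_1-\Gamma z_2$, condition (3) says that the regressors of interest have a conditional mean that is linear in the others. This is the only source of a causal interpretation that holds for all losses, and some OLS results do not arise from it. For example, Kline (2011) shows that an interacted OLS regression recovers the average effect on the treated when the odds of treatment are linear. That result has no quantile analogue.

\begin{cor}\label{cor:inter}
Consider quantile regression on $(1,x,W,Wx)$, where $W$ is binary and the scalar $x$ takes at least three values. A nonzero contrast of the coefficients on $W$ and $Wx$ satisfies \textup{[Null]} if and only if $\pi_i$ is constant.
\end{cor}

\section{Extension: Nonlinear instrumental variables}\label{sec:iv}

Now let $W$ be a binary instrument for a binary treatment $D$. Within each cell, assume independence, exclusion, and monotonicity, as in Imbens and Angrist (1994). Let $\lambda_i>0$ be the share of compliers. Let $P_{i0}$, $P_{i1}$, and $\Delta_i$ refer to compliers, and let the outcome distributions of always-takers and never-takers also lie in $\cP$.

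Consider the estimator that makes the score at $\tau D+x'\gamma$ orthogonal to $(W,x)$. Its population equations are \eqref{eq:foc} with
\begin{equation}\label{eq:iv}
r_{iw}=\lambda_i\psi_{iw}(\tau w+\eta_i)+b_i .
\end{equation}
Here $b_i$ is the share-weighted sum of the always-takers' score at $\tau+\eta_i$ and the never-takers' score at $\eta_i$. It does not depend on $w$. The OLS score gives TSLS, and the gamma score gives the multiplicative estimator of Mullahy (1997). The Poisson score gives the additive estimator of Windmeijer and Santos Silva (1997), and the quantile score gives the moments of Chernozhukov and Hansen (2005). These equations need not have a unique solution, so the next result refers to all solutions.

\begin{theorem}\label{thm:iv}
Fix a regular loss and a design for the instrument.
\begin{enumerate}
\item If $\pi\in S$, every solution satisfies \textup{[Sign]} with respect to complier outcomes. If $\pi\notin S$, there is a population with no effects in which no solution has $\tau=0$.
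\item If $\pi\in S$ and the loss is of type A, every solution satisfies \eqref{eq:weights} with $m_i\lambda_i$ in place of $m_i$.
\item If the loss is not of type A, there is a population with a common complier effect $t$ in which no solution has $\tau=t$.
\end{enumerate}
\end{theorem}

Part (1) carries the rich-covariates condition of Blandhol et al.\ (2022) to nonlinear estimators. Part (3) holds in every design, so neither randomizing the instrument nor saturating the controls helps the other losses. Without covariates, complier interpretations are due to Angrist (2001) for the multiplicative estimator and to W\"uthrich (2020) for quantile IV, which recovers complier quantile effects at shifted ranks.

\section{Conclusion}\label{sec:conc}

The design that justifies OLS also justifies the sign of a logit, probit, Poisson, or quantile coefficient. It makes the coefficient an average of conditional effects only for least squares and gamma regression. For any other regular loss, a researcher who interprets magnitudes must defend a model of outcomes or meet the stronger condition in Theorem \ref{thm:main}. These conditions involve only treatments and controls, so they can be examined before outcomes are analyzed. Our results concern population estimands, and they leave open how this robustness trades off against precision.

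\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Angrist, J. D. (1998). Estimating the labor market impact of voluntary military service using Social Security data on military applicants. \emph{Econometrica} 66.
\item Angrist, J. D. (2001). Estimation of limited dependent variable models with dummy endogenous regressors. \emph{Journal of Business \& Economic Statistics} 19.
\item Angrist, J. D., V. Chernozhukov, and I. Fern\'andez-Val (2006). Quantile regression under misspecification, with an application to the U.S. wage structure. \emph{Econometrica} 74.
\item Angrist, J. D., and J.-S. Pischke (2009). \emph{Mostly Harmless Econometrics}. Princeton University Press.
\item Blandhol, C., J. Bonney, M. Mogstad, and A. Torgovitsky (2022). When is TSLS actually LATE? NBER Working Paper 29709.
\item Borusyak, K., and P. Hull (2024). Negative weights are no concern in design-based specifications. \emph{AEA Papers and Proceedings} 114.
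\item Chen, J. (2024). Potential weights and implicit causal designs in linear regression. arXiv:2407.21119.
\item Chen, J., and J. Roth (2024). Logs with zeros? Some problems and solutions. \emph{Quarterly Journal of Economics} 139.
\item Chernozhukov, V., and C. Hansen (2005). An IV model of quantile treatment effects. \emph{Econometrica} 73.
\item Dukes, O., and S. Vansteelandt (2018). A note on G-estimation of causal risk ratios. \emph{American Journal of Epidemiology} 187.
\item Gail, M. H., S. Wieand, and S. Piantadosi (1984). Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. \emph{Biometrika} 71.
\item Goldsmith-Pinkham, P., P. Hull, and M. Koles\'ar (2024). Contamination bias in linear regressions. \emph{American Economic Review} 114.
\item Imbens, G. W., and J. D. Angrist (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62.
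\item Kline, P. (2011). Oaxaca--Blinder as a reweighting estimator. \emph{American Economic Review} 101.
\item Koles\'ar, M., and M. Plagborg-M\o ller (2024). Dynamic causal effects in a nonlinear world: The good, the bad, and the ugly. arXiv:2411.10415.
\item Li, K.-C., and N. Duan (1989). Regression analysis under link violation. \emph{Annals of Statistics} 17.
\item Mullahy, J. (1997). Instrumental-variable estimation of count data models. \emph{Review of Economics and Statistics} 79.
\item Munroe, E., A. Newton, and M. Shah (2026). Aggregating heterogeneous elasticities. arXiv:2603.12536.
\item Robins, J. M., S. D. Mark, and W. K. Newey (1992). Estimating exposure effects by modelling the expectation of exposure conditional on confounders. \emph{Biometrics} 48.
\item Rosenblum, M., and M. J. van der Laan (2009). Using regression models to analyze randomized trials. \emph{Biometrics} 65.
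\item Santos Silva, J. M. C., and S. Tenreyro (2006). The log of gravity. \emph{Review of Economics and Statistics} 88.
\item Vansteelandt, S., and R. M. Daniel (2014). On regression adjustment for the propensity score. \emph{Statistics in Medicine} 33.
\item Vansteelandt, S., and O. Dukes (2022). Assumption-lean inference for generalised linear model parameters. \emph{Journal of the Royal Statistical Society B} 84.
\item Windmeijer, F., and J. M. C. Santos Silva (1997). Endogeneity in count data models. \emph{Journal of Applied Econometrics} 12.
\item W\"uthrich, K. (2020). A comparison of two quantile models with endogeneity. \emph{Journal of Business \& Economic Statistics} 38.
\end{list}}

\appendix

\section{Proofs of key results}

We use three facts about regular losses.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item $\psi_P(\eta)$ is affine in $P$, is continuous and strictly decreasing in $\eta$, and has the sign of $\theta(P)-\eta$.
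\item For each $\eta\in\R$ there is $\epsilon>0$ such that every number in $[-\epsilon,\epsilon]$ equals $\psi_P(\eta)$ for some $P\in\cP$. To see this, mix two distributions whose values of $\theta$ lie on either side of $\eta$.
\item Fix $t$ and $(\eta_i)\in S$. Let $r_{iw}=\psi_{iw}(t'd_i(w)+\eta_i)$ and $u_i=\E_i[r_{iW}]$. If $u\perp S$, then $\tau=t$ if and only if $\sum_im_i\E_i[d_i(W)r_{iW}]=0$. Indeed, $u\perp S$ says that $(\eta_i)$ is the unique minimizer of $Q$ given $t$, and the other equation is the remaining first-order condition.
\end{enumerate}

\subsection{Signs}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Let $\bar d_i=\E_i[d_i(W)]$.

(1) Suppose there are no effects, and let $(\eta_i)$ minimize $Q$ given $t=0$. Then $r_{iw}=u_i$ and $u\perp S$. By (F3), $\tau=0$ if and only if $\sum_im_i\bar d_iu_i=0$. This holds when each coordinate of $\bar d$ lies in $S$. Otherwise there are arbitrarily small $u\perp S$ with $\sum_im_i\bar d_iu_i\ne0$. By (F2), choose $P_{iw}=P_i$ with $\psi_{P_i}(0)=u_i$. Then (F3) with $\eta_i=0$ gives $\tau\ne0$.

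(2) [Sign] implies [Null], and hence $\bar d\in S$. Conversely, let $\bar d\in S$. At the optimum, $\sum_im_i\E_i[d_i(W)r_{iW}]=0$ and $\langle\bar d,u\rangle=0$. Their difference is \eqref{eq:cov}, which can be written as
\[
\sum_im_i\sum_{w,w':\,d_i(w')>d_i(w)}\pi_i(w)\pi_i(w')\{d_i(w')-d_i(w)\}(r_{iw'}-r_{iw})=0 .
\]
The sum is not empty, since otherwise $d=\bar d$ would be collinear with the controls. If treatment raises outcomes and $\tau<0$, then every term is positive, because
\[
r_{iw'}>\psi_{iw'}(\tau d_i(w)+\eta_i)\ge r_{iw}.
\]
Thus $\tau\ge0$. The other direction is symmetric.
\end{proof}

The next proof and that of Proposition \ref{prop:range} use a three-cell design. The control takes the values $(0,1/2,1)$, the masses are $(M,1,M)$, and $\pi=(\epsilon,1/2,1-\epsilon)\in S$. Let $\xi_1$ be the index of untreated units in cell 1, let $\xi_3$ be that of treated units in cell 3, and let $\bar\xi=(\xi_1+\xi_3)/2$. In the coordinates $(\tau,\xi_1,\xi_3)$,
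\begin{equation}\label{eq:three}
\begin{aligned}
Q={}&M(1-\epsilon)\{L_{10}(\xi_1)+L_{31}(\xi_3)\}+M\epsilon\{L_{11}(\xi_1+\tau)+L_{30}(\xi_3-\tau)\}\\
&+\tfrac12L_{20}(\bar\xi-\tau/2)+\tfrac12L_{21}(\bar\xi+\tau/2).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
(2)$\Rightarrow$(1). Take $\tau<0$ and $(\eta_i)\in S$, and set $\bar\eta_i=\eta_i+\tau\pi_i$, so that $\bar\eta\in S$. Let $k_{iw}$ be the right derivative of $L_{iw}$ at $\bar\eta_i$. By (2), $k_{i1}\le k_{i0}$. By convexity,
\begin{align*}
&\pi_iL_{i1}(\eta_i+\tau)+(1-\pi_i)L_{i0}(\eta_i)\\
&\qquad\ge\pi_iL_{i1}(\bar\eta_i)+(1-\pi_i)L_{i0}(\bar\eta_i)+\tau\pi_i(1-\pi_i)(k_{i1}-k_{i0}).
\end{align*}
The last term is nonnegative. Summing over cells gives $Q(\tau,\gamma)\ge q(0)$.

(1)$\Rightarrow$(2). Let $P'\succeq P$. We claim that
\begin{equation}\label{eq:ineq}
L_P(\eta+s)+L_{P'}(\eta-s)\ge L_P(\eta)+L_{P'}(\eta)\quad\text{for all }\eta\in\R,\ s>0 .
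\end{equation}
Let $H=(L_P+L_{P'})/2$, and suppose that half the left side equals $H(\eta)-2\delta$ with $\delta>0$. In \eqref{eq:three}, set $P_{20}=P$ and $P_{21}=P'$. Give both arms of cells 1 and 3 a distribution whose risk $L_*$ has a well-separated minimum at $\eta$. Subtracting a constant, let $L_*(\eta)=0$.

At $\tau=0$, we have $Q=ML_*(\xi_1)+ML_*(\xi_3)+H(\bar\xi)$ for any $\epsilon$. If $\xi_1$ and $\xi_3$ are both near $\eta$, this is at least $H(\eta)-\delta$ by continuity. Otherwise the same bound holds for large $M$, by separation and because $H$ is bounded below. Fix such an $M$, so that $q(0)\ge H(\eta)-\delta$. At $\tau=-2s$ and $\xi_1=\xi_3=\eta$, the objective tends to $H(\eta)-2\delta$ as $\epsilon\to0$. This contradicts (1) and proves \eqref{eq:ineq}.

With $P'=P$, the population has no effects and \eqref{eq:ineq} is midpoint convexity. So $L_P$ is convex, which also gives the last statement of the theorem. For general $P'\succeq P$, divide \eqref{eq:ineq} by $s$ and let $s\downarrow0$ to get $L_P'\ge L_{P'}'$ almost everywhere. Convex functions are locally absolutely continuous, so $L_{P'}-L_P$ is nonincreasing.
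\end{proof}

\subsection{The classification}

We first show that recovering zero effects forces the loss to target a mean.

\begin{lemma}\label{lem:mean}
Suppose $S\ne\R^n$, and $\tau=0$ whenever $\Delta_i=0$ for all $i$. Then $\pi\in S$, and there are continuous functions $a>0$ and $g$, with $g$ strictly increasing, such that
\[
\psi_P(\eta)=a(\eta)\{g(\theta(P))-g(\eta)\}\quad\text{for all }P\in\cP,\ \eta\in\R .
\]
\end{lemma}

\begin{proof}
The hypothesis implies [Null], so $\pi\in S$. Choose $u^0\perp S$ and a cell $j$ with $u^0_j=\max_i|u^0_i|=1$. Fix $\eta\in\R$, and take $\epsilon$ from (F2).

\emph{Claim 1: If $\theta(P)=\theta(P')$ and $|\psi_P(\eta)|,|\psi_{P'}(\eta)|\le\epsilon$, then $\psi_P(\eta)=\psi_{P'}(\eta)$.}
Set $P_{j1}=P$, $P_{j0}=P'$, and $s=\pi_j\psi_P(\eta)+(1-\pi_j)\psi_{P'}(\eta)$. For $i\ne j$, choose $P_{i1}=P_{i0}$ with score $su_i^0$ at $\eta$. All $\Delta_i$ are zero. At $t=0$ and the constant index $\eta$, we have $u=su^0\perp S$. By (F3) and $\langle\pi,u\rangle=0$,
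\[
0=\sum_im_i\pi_i(r_{i1}-u_i)=m_j\pi_j(1-\pi_j)\{\psi_P(\eta)-\psi_{P'}(\eta)\}.
\]

\emph{Claim 2: For each $\xi$ near $\eta$, $\psi_P(\eta)$ is constant on $\{P:\theta(P)=\xi\}$.}
Choose $R^\pm\in\cP$ with $\psi_{R^\pm}(\eta)=\pm\epsilon/2$. Then $(\theta(R^-),\theta(R^+))$ is a neighborhood of $\eta$. For $\xi$ in it, (F1) gives a mixture $R$ of $R^\pm$ with $\theta(R)=\xi$, and $|\psi_R(\eta)|\le\epsilon/2$. If $\theta(P)=\xi$, every mixture of $R$ and $P$ also has $\theta=\xi$. Claim 1 applies to $R$ and a mixture with small positive weight on $P$. Since the score is affine, $\psi_P(\eta)=\psi_R(\eta)$.

For such $\xi$, the affine functional $f(P)=\psi_P(\eta)-\psi_R(\eta)$ thus vanishes wherever $k(P)=\psi_P(\xi)$ does. If $k(P)>0>k(P')$, evaluating $f$ at the mixture with $k=0$ gives $f(P)/k(P)=f(P')/k(P')$. Both signs of $k$ occur, so $f$ is a multiple of $k$. The multiple is nonzero by (F2). Hence the space of functionals $\Span\{1,\ P\mapsto\psi_P(\eta)\}$ is locally constant in $\eta$, and therefore constant on $\R$.

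It follows that $\psi_P(\eta)=a(\eta)\{\psi_P(0)-g(\eta)\}$ for some $g$ and some nowhere vanishing $a$ with $a(0)=1$. Evaluating at two distributions with different $\psi_P(0)$ shows that $a$ and $g$ are continuous, so $a>0$. Setting $\eta=\theta(P)$ gives $\psi_P(0)=g(\theta(P))$. Finally, $g$ is strictly increasing by (F1) and Assumption \ref{as:reg}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $\rho>0$, the function in \eqref{eq:tilt} satisfies
\begin{equation}\label{eq:id}
\pi_ir_{i1}-c(\pi_i,\rho)\,u_i=\frac{\pi_i(1-\pi_i)}{\rho\pi_i+1-\pi_i}\,(r_{i1}-\rho\,r_{i0}).
\end{equation}
The implication (1)$\Rightarrow$(2) is immediate.

\smallskip
(3)$\Rightarrow$(1). Suppose the loss is collapsible. The vector $(c(\pi_i,\rho_i))_i$ lies in $S$: it equals $\pi$ in case (A), is a function of $\pi_i$ in case (B), and is a function of $x_i$ in case (C). By \eqref{eq:foc}, the left side of \eqref{eq:id} with $\rho=\rho_i$ has mass-weighted sum zero. With $e_i=\theta_{i0}-\eta_i$,
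\begin{align*}
r_{i1}-\rho_ir_{i0}&=h(\eta_i+\tau)\{g_\kappa(e_i+\Delta_i-\tau)-g_\kappa(e_i)\}\\
&=h(\eta_i+\tau)\,e^{\kappa(e_i-\tau)}\{g_\kappa(\Delta_i)-g_\kappa(\tau)\}.
\end{align*}
This gives \eqref{eq:weights}, and [Avg] follows because $g_\kappa$ is strictly increasing.

In case (D), \eqref{eq:foc} gives $u=0$. So $r_{i1}$ and $r_{i0}$ have opposite signs or both vanish. Their signs are those of $e_i+\Delta_i-\tau$ and $e_i$. If $\Delta_i>\tau$ for all $i$, this forces $r_{i1}>0$ for all $i$, contradicting \eqref{eq:foc}. The case $\Delta_i<\tau$ for all $i$ is symmetric.

\smallskip
(2)$\Rightarrow$(3). If $S=\R^n$, all four conditions hold. Suppose instead that there is a nonzero $u^0\perp S$. It has entries of both signs, since $S$ contains the constants. Lemma \ref{lem:mean} gives $\pi\in S$ and the functions $a$ and $g$.

Given $t\in\R$ and $(\eta_i)\in S$, consider populations with $\theta_{i0}=\vartheta_i$ and $\theta_{i1}=\vartheta_i+t$. Their residuals at $t$ and $(\eta_i)$ are
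\[
r_{iw}=a(\eta_i+tw)\{g(\vartheta_i+tw)-g(\eta_i+tw)\}.
\]
So $u_i$ is a continuous, strictly increasing function of $\vartheta_i$ that vanishes at $\eta_i$. Every small $u\in\R^n$ is therefore attained with each $\vartheta_i$ near $\eta_i$. By (2) and (F3),
\begin{equation}\label{eq:key}
u\perp S\ \Longrightarrow\ \sum_im_i\pi_ir_{i1}=0 .
\end{equation}

\emph{Step 1: For each $t$, $g(\cdot+t)$ is an affine function of $g$.}
Suppose not. Then there are a compact interval and $k>0$ such that $g(\cdot+t)-kg$ takes equal values at the endpoints but is not constant on the interval. Suppose its maximum exceeds the endpoint value; the case of a minimum is symmetric. Let $\eta$ be the largest maximizer, which is interior, and take the constant index $\eta_i=\eta$. Put $\rho=k\,a(\eta+t)/a(\eta)$. For $\vartheta_i$ near $\eta$ we have $r_{i1}\le\rho r_{i0}$, strictly if $\vartheta_i>\eta$, that is, if $u_i>0$.

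Take $u=\pm su^0$ with $s>0$ small. Each choice has a positive entry, so \eqref{eq:id} and \eqref{eq:key} give $\sum_im_ic(\pi_i,\rho)u_i>0$ for both. This is impossible.

\emph{Step 2: The loss is collapsible.}
Normalize $g(0)=0$. Step 1 gives $g(s+t)=A(t)g(s)+g(t)$ for some function $A$. Exchanging $s$ and $t$ yields $\{A(t)-1\}g(s)=\{A(s)-1\}g(t)$, so $A=1+kg$ for a constant $k$. If $k=0$, then $g$ is additive. Otherwise $A(s+t)=A(s)A(t)$ and $A(0)=1$. By continuity, $g$ is in either case a positive multiple of some $g_\kappa$. This gives \eqref{eq:coll} with $h(\eta)\propto a(\eta)e^{\kappa\eta}$. Type D is thus impossible when $S\ne\R^n$, and for type A we already have $\pi\in S$.

\emph{Step 3: Type B.}
By \eqref{eq:coll}, $r_{i1}=r_{i0}\,h(\eta_i+t)/h(\eta_i)$ in the populations above. Then \eqref{eq:id} and \eqref{eq:key} give
\begin{equation}\label{eq:span}
\sum_im_iu_i\,c\Big(\pi_i,\frac{h(\eta_i+t)}{h(\eta_i)}\Big)=0\quad\text{for all }u\perp S,\ (\eta_i)\in S,\ t\in\R,
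\end{equation}
first for small $u$ and then for all $u\perp S$ by scaling.

The rational functions $\rho\mapsto c(p,\rho)$, for distinct $p\in(0,1)$, have distinct poles. Together with the constant function, they are thus linearly independent on any nondegenerate interval. For type B, the ratio in \eqref{eq:span} is $e^{bt}$, which ranges over $(0,\infty)$. So $\sum_{i:\pi_i=p}m_iu_i=0$ for each $p$ and each $u\perp S$. The indicator of each level set of $\pi$ therefore lies in $S$, which is (B).

\emph{Step 4: Type C.}
There is a $t$ for which $\rho(b)=h(b+t)/h(b)$ is not constant in $b$. Otherwise $\log h-\log h(0)$ would be continuous and additive, and the loss would be of type A or B. Let $f_i(b)=c(\pi_i,\rho(b))$, a continuous function with values in $(0,1)$. Choose $s\in S$ with $s_i\ne s_j$ whenever $x_i\ne x_j$. Fix a cell $j$ and $u\perp S$. Apply \eqref{eq:span} to the indices $b+v(s_i-s_j)$ and $v(s_i-s_j)$ and subtract:
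\[
\sum_im_iu_i\big\{f_i(b+v(s_i-s_j))-f_i(v(s_i-s_j))\big\}=0\quad\text{for all }b,v\in\R .
\]
Average over $v\in[0,T]$. If $s_i\ne s_j$, the average of the term in braces is at most $2|b|/(T|s_i-s_j|)$ in absolute value. Letting $T\to\infty$ shows that
\[
\sum_{i:\,x_i=x_j}m_iu_i\,c(\pi_i,\rho(b))
\]
does not depend on $b$. The range of $\rho$ is a nondegenerate interval. By the linear independence above, $\sum m_iu_i=0$ over $\{i:x_i=x_j,\ \pi_i=p\}$ for each $p$. Summing over $p$ shows that $u$ is orthogonal to the indicator of $\{i:x_i=x_j\}$. That indicator therefore lies in $S$, which gives (C).
\end{proof}

\subsection{Applications and extension}

\begin{proof}[Proof of Proposition \ref{prop:range}]
Since $\psi_{i1}>\psi_{i0}$, \eqref{eq:master} gives $\tau>0$. In \eqref{eq:three}, take $\theta_{10}=\theta_{31}=\eta$, $\theta_{20}=\vartheta$, and $\Delta_i=t$. We use the standard fact that if finite convex functions converge pointwise to one with a unique minimizer, their minimizers converge to it. So $\tau$ is continuous in $(M,\epsilon,\eta,\vartheta)$, and its range is an interval. It suffices to show that this range is dense in $(0,\infty)$.

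As $\epsilon\to0$, the estimand tends to the minimizer of \eqref{eq:three} at $\epsilon=0$, where the objective is still strictly convex and coercive. Now let $M\to\infty$, with each risk normalized to have minimum zero. The minimized objective stays bounded, so $\xi_1,\xi_3\to\eta$ and $\tau$ stays bounded. With $g$ the inverse link, the first-order condition in $\tau$ tends to
\[
g(\eta+\tau/2)-g(\eta-\tau/2)=g(\vartheta+t)-g(\vartheta).
\]
The left side is strictly increasing in $\tau$, so this equation determines the limit. For any target $\tau>0$, the two sides are positive and continuous, and they vanish as $\eta\to-\infty$ and $\vartheta\to-\infty$, respectively. Some $(\eta,\vartheta)$ therefore makes them equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contrast}]
Under (3) and no effects, conditional Jensen's inequality gives $Q(\beta_1,\beta_2)\ge Q(0,\beta_2)$. The minimizer is unique, so $\beta_1=0$. Thus (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is immediate.

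Assume (2). Let $\mathcal B\subset\ker\Lambda$ be the set of quantile regression estimands in populations with no effects. Each $\beta$ partitions the treatments in each cell into \emph{groups} on which $z_i(w)'\beta$ is constant. Choose $\beta^*\in\mathcal B$ with the largest total number of groups, generated by c.d.f.s $F_i$. For a group $C$ in cell $i$, let $\eta_C$ be its index and let $\bar z_C=m_i\sum_{w\in C}\pi_i(w)z_i(w)$. Define
\begin{gather*}
G=\sum_im_i\E_i[z_i(W)z_i(W)'],\qquad V=\Span\{\bar z_C\},\\
N=\{b\in\R^K: z_i(w)'b\text{ is constant on each group}\}.
\end{gather*}

Fix a group $C_0$. Within a cell, the values $F_i(\eta_C)$ are distinct and lie in $(0,1)$. So for some $\delta>0$ and all small $\epsilon>0$, there are continuous, strictly increasing c.d.f.s with
\[
\tilde F_i(s)=F_i(\eta_C)+(s-\eta_C)+\epsilon\,\mathbf 1\{C=C_0\}\quad\text{for }|s-\eta_C|\le\delta,
\]
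for each group $C$ in cell $i$. Under these c.d.f.s, the first-order condition near $\beta^*$ is $G(\beta-\beta^*)+\epsilon\bar z_{C_0}=0$. Thus $\beta^*-\epsilon G^{-1}\bar z_{C_0}\in\mathcal B$ for small $\epsilon$. This perturbation merges no groups, so by maximality it splits none. Hence $G^{-1}V\subset N\cap\ker\Lambda$. Conversely, if $b\in N$, then $Gb$ is a linear combination of the $\bar z_C$. So $N=G^{-1}V\subset\ker\Lambda$.

Let $U=\{a:a'\bar z_C=0\text{ for all }C\}$. It is the $G$-orthogonal complement of $N$, so $\R^K=U\oplus N$. Let $z_1$ and $z_2$ collect the inner products of $z$ with bases of $U$ and $N$, respectively. The contrast involves only the coefficients on $z_1$, because $\Lambda N=0$. The level sets of $z_2$ in a cell are exactly the groups, because $\beta^*\in N$. By the definition of $U$, $z_1$ has mean zero on each group. This is (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inter}]
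Sufficiency follows from Theorem \ref{thm:sign}. For necessity, take $(z_1,z_2)$ from Theorem \ref{thm:contrast}. The block $z_1$ is not empty, because the contrast is nonzero. Suppose an entry of $z_2$ loads on $W$ or $Wx$. Then $z_2$ reveals $W$ at all but at most one value of $x$. So $z_1$ vanishes for both treatments at two values of $x$, and hence identically, which contradicts invertibility. Thus $z_2$ is affine in $x$ and $\E_i[z_1]=0$. It follows that $\pi_i$ and $\pi_ix_i$ are both affine in $x_i$. With three values of $x$, this forces $\pi_i$ to be constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iv}]
If $\pi\in S$, the term $b_i$ in \eqref{eq:iv} cancels from $r_{i1}-r_{i0}$. Every solution then satisfies \eqref{eq:master} with $m_i\lambda_i$ in place of $m_i$, which gives [Sign] as before. For type A, the expression for $r_{i1}-\rho_ir_{i0}$ in the proof of Theorem \ref{thm:main}, with $\rho_i=1$, gives part (2). If $\pi\notin S$, take full compliance and apply Theorem \ref{thm:sign}. This completes part (1).

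For part (3), we claim that there are $P,P'\in\cP$ and $\eta\in\R$ with
\[
\psi_{P'}(\eta+t)\ne\psi_P(\eta),\qquad\text{where }t=\theta(P')-\theta(P).
\]
Suppose not. In a regression with $\pi\in S$ and all $\Delta_i=t$, the term in braces in \eqref{eq:master} would equal $\psi_{i0}(\eta_i+\tau-t)-\psi_{i0}(\eta_i)$, which forces $\tau=t$. Theorem \ref{thm:main}(2) would then hold for $\pi=(1/4,1/2,3/4)$ and $S=\Span\{1,\pi\}$. That design violates (B), (C), and (D), so the loss would be of type A.

Now give each cell a small share $\lambda$ of compliers, with $P_{i0}=P$ and $P_{i1}=P'$. Let the remaining units be never-takers. By (F2), choose their outcome distributions so that $u_i=0$ at $\tau=t$ and the constant index $\eta$. Given $\tau=t$, the equations $u\perp S$ are the first-order conditions of a strictly convex function, so this index is their only solution. But at this index,
\[
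\sum_im_i\pi_ir_{i1}=\lambda\{\psi_{P'}(\eta+t)-\psi_P(\eta)\}\sum_im_i\pi_i(1-\pi_i)\ne0 .
\]
Hence no solution has $\tau=t$.
\end{proof}

\end{document}
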